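# All monoidal structures on structured cospans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baez and Courser proved that the structured cospans of a functor $L\colon A\to X$ form a symmetric monoidal double category when $A$ and $X$ have finite colimits and $L$ preserves them. We replace this sufficient condition by a necessary and sufficient one, and classify all monoidal, braided and symmetric structures on this double category, for arbitrary $L$. The main tool is a rigidity theorem that determines all lax double functors between such double categories. We also answer Baez's challenge to determine exactly when structured and decorated cospans are equivalent. Open dynamical systems, the standard example of decorated cospans outside the structured theory, turn out to be structured cospans for a tensor product that is not a coproduct.

## 1. Introduction

Double categories are pseudo. We call their vertical and horizontal arrows *tight* and *loose*, write loose composition $\odot$ in diagrammatic order, and write $U_a$ for loose identities. Let $\mathbf{Dbl}$ be the 2-category of double categories, pseudo double functors and tight transformations. A monoidal (braided, symmetric) double category is a (braided, symmetric) pseudomonoid in $\mathbf{Dbl}$. Categories are small in a suitable universe.

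Let $L\colon A\to X$ be a functor into a category with pushouts. The double category $\mathrm{Csp}(L)$ of [BC, Theorem 2.3] has $A$ as its category of objects. Its loose arrows are the cospans $La\to x\leftarrow Lb$, composed by pushout. We write $\mathrm{Csp}(A)$ for $\mathrm{Csp}(1_A)$.

### Previously known results

* Baez and Courser [BC, Theorem 3.9] proved that coproducts make $\mathrm{Csp}(L)$ symmetric monoidal if $A$ and $X$ have finite colimits and $L$ preserves them. We call these the *classical hypotheses*.
* Courser [C, Theorem 3.2.3] showed that $A$ need only have, and $L$ need only preserve, finite coproducts. Under these hypotheses Patterson [P, §2] proved that $\mathrm{Csp}(L)$ is a cocartesian equipment. This is the strongest form of the theorem known to me.
* Baez, Courser and Vasilakopoulou [BCV] constructed a double category $F\mathrm{Csp}$ of decorated cospans from any lax monoidal pseudofunctor $F\colon(A,+)\to(\mathbf{Cat},\times)$, where $A$ has finite colimits. They proved that it is a structured cospan double category if $F$ factors through the 2-category $\mathbf{Rex}$ of finitely cocomplete categories. They also sketched a converse when $L$ has a suitable pushout-preserving right adjoint.
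* Baez [B, Challenge 3.6] asked for necessary and sufficient conditions for structured cospans to be equivalent to decorated cospans, or vice versa.

### New results

An *$L$-pushout* is a pushout of a span $x\leftarrow La\to y$. Call $L$ **admissible** if $X$ has all $L$-pushouts and every object of $X$ receives a morphism from some $La$.

The construction of $\mathrm{Csp}(L)$ uses only $L$-pushouts. The second condition costs nothing: objects violating it never occur as apices, and deleting them does not change $\mathrm{Csp}(L)$. So our results cover every structured cospan double category.

**Theorem A (classification).** *Let $L\colon A\to X$ be admissible. Up to isomorphism, monoidal structures on $\mathrm{Csp}(L)$ correspond bijectively to the following data: monoidal structures on $A$ and $X$, and a strong monoidal structure on $L$, such that*

> **(I)** *the componentwise tensor product of any two $L$-pushout squares is a pushout square.*

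*The same holds with "braided monoidal" or "symmetric monoidal" throughout. The tensor product of loose arrows is*
$$L(a\otimes a')\cong La\otimes La'\longrightarrow x\otimes x'\longleftarrow Lb\otimes Lb'\cong L(b\otimes b').$$

An isomorphism of structures means a strong monoidal structure on the identity, braided where appropriate. The Baez–Courser theorem is the existence half for $\otimes=+$, where (I) is automatic. Existence is formal in general. The substance of Theorem A is that there are no other structures.

A *morphism* $(H,G,\alpha)\colon L\to L'$ consists of functors $H\colon A\to A'$ and $G\colon X\to X'$ and a transformation $\alpha\colon L'H\Rightarrow GL$. It is *strong* if $\alpha$ is invertible and $G$ preserves $L$-pushouts. A *2-cell* to $(\bar H,\bar G,\bar\alpha)$ is a pair $\sigma\colon H\Rightarrow\bar H$, $\tau\colon G\Rightarrow\bar G$ with $\tau L\circ\alpha=\bar\alpha\circ L'\sigma$. Morphisms are known to induce lax double functors ([P, Theorem 2.4], extending [BC, Theorem 4.2]). We prove the converse.

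**Theorem B (rigidity).** *For admissible $L$ and $L'$, the category of morphisms $L\to L'$ is equivalent, via $\mathrm{Csp}$, to the category of lax double functors $\mathrm{Csp}(L)\to\mathrm{Csp}(L')$. Strong morphisms correspond to pseudo double functors.*

The answer to Baez's challenge needs one definition. Let $V$ be a monoidal category and $E$ a $V$-category, with composition $\mu\colon E_{ij}\otimes E_{jk}\to E_{ik}$ and identities $\eta\colon I\to E_{ii}$. For $M\in V$ put
$$E[M]=\{(i,k,\varphi)\mid \varphi\colon M\to E_{ik}\}.$$
Call $E$ **exact** if it is nonempty and the maps
$$\operatorname{Ob}E\to E[I],\qquad E[M]\times_{\operatorname{Ob}E}E[N]\to E[M\otimes N]\tag{1}$$
induced by $\eta$ and $\mu$ are bijections for all $M,N$. Say that $V$ has **enough exact categories** if each object of $V$ is isomorphic to a hom-object of an exact $V$-category.

For $F$ as above, each category $F(m)$ is monoidal via $F(m)\times F(m)\to F(m+m)\to F(m)$.

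**Theorem C (structured versus decorated).**

1. *For admissible $L$, the double category $\mathrm{Csp}(L)$ is equivalent to some $F\mathrm{Csp}$ if and only if $A$ has finite colimits and there is a functor $R\colon X\to A$ with $RL\cong1_A$ such that:*

   **(D1)** *$R$ preserves $L$-pushouts;*

   **(D2)** *for all $a$ and $x$, the map $X(La,x)\to X(L0,x)\times A(RLa,Rx)$, $i\mapsto(i\circ L!,\,Ri)$, is a bijection.*

2. *$F\mathrm{Csp}$ is equivalent to $\mathrm{Csp}(L)$ for some admissible $L$ if and only if every $F(m)$ has enough exact categories. In that case $X$ has all pushouts if and only if the Grothendieck construction $\int F$ does.*

Under the classical hypotheses these conditions simplify (Corollary 6.2), and the condition of [BCV] is not necessary (Example 6.3). We also show that each example in [BC] has only one monoidal structure (Corollary 3.2), and that open dynamical systems are structured cospans (Theorem 4.1).

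The use of fold cells to analyse lax functors is dual to a technique of Walker [W1, W2]. Proposition 5.1 is a many-object analogue of Fox's theorem [F].

## 2. Proof of Theorem B

A *port* of $x\in X$ is an object $a\in A$ together with a morphism $i\colon La\to x$. Write $x_{ij}$ for the cospan with apex $x$ and ports $i,j$. Write $|M|$ for the apex of a cospan $M$, and $\iota_1,\iota_2$ for pushout coprojections. We use three kinds of globular cell:

* the fold $\nabla\colon x_{ij}\odot x_{jk}\to x_{ik}$;
* the cell $e_i\colon U_a\to x_{ii}$ with apex map $i$;
* for $h\colon x\to y$, the cell $h_{ij}\colon x_{ij}\to y_{hi,hj}$ with apex map $h$.

The lax functor $\mathrm{Csp}(H,G,\alpha)$ applies $G$ to a cospan and precomposes its legs with $\alpha$. Its composition comparison is
$$[G\iota_1,G\iota_2]\colon Gx+_{L'Hb}Gy\to G(x+_{Lb}y),$$
and its unit comparison is $\alpha$. It is therefore pseudo exactly when $(H,G,\alpha)$ is strong. A 2-cell $(\sigma,\tau)$ induces the transformation given by $\sigma$ on feet and $\tau$ on apices. These assignments are 2-functorial.

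### Full faithfulness

Let $\theta\colon\mathrm{Csp}(H,G,\alpha)\Rightarrow\mathrm{Csp}(\bar H,\bar G,\bar\alpha)$ have object part $\sigma$ and apex maps $\theta_M\colon G|M|\to\bar G|M|$. Compatibility with composition says
$$\theta_{M\odot N}\,G\iota_1=\bar G\iota_1\,\theta_M,\qquad \theta_{M\odot N}\,G\iota_2=\bar G\iota_2\,\theta_N.$$
Take $M=x_{ij}$ and $N=x_{jk}$, and use naturality with respect to $\nabla$. This gives $\theta_{x_{ij}}=\theta_{x_{ik}}=\theta_{x_{jk}}$.

Since every $x$ has a port, there is a unique family $\tau_x$ with $\theta_M=\tau_{|M|}$ for all $M$. Naturality with respect to the cells $h_{ij}$ shows that $\tau$ is natural. The fact that $\theta_{U_a}$ is a cell gives $\tau_{La}\alpha_a=\bar\alpha_aL'\sigma_a$. So $\theta$ comes from a unique 2-cell.

### Essential surjectivity

Let $\Phi\colon\mathrm{Csp}(L)\to\mathrm{Csp}(L')$ be lax, with object part $H$. Put $\langle M\rangle=|\Phi M|$, and likewise for cells. The composition comparison of $\Phi$ is a map out of a pushout, so it has two components
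$$p\colon\langle M\rangle\to\langle M\odot N\rangle,\qquad q\colon\langle N\rangle\to\langle M\odot N\rangle.$$
Both are natural with respect to all composable pairs of cells. The unit comparison is a natural map $u_a\colon L'Ha\to\langle U_a\rangle$, equal to both legs of $\Phi U_a$.

**Step 1: the object $\langle x_{ij}\rangle$ does not depend on the ports.** Define
$$r_{ijk}=\langle\nabla\rangle p\colon\langle x_{ij}\rangle\to\langle x_{ik}\rangle,\qquad l_{ijk}=\langle\nabla\rangle q\colon\langle x_{jk}\rangle\to\langle x_{ik}\rangle.$$
The folds are associative, with units $e_i$. By the lax functor axioms, the cells
$$[r_{ijk},l_{ijk}]\colon\Phi x_{ij}\odot\Phi x_{jk}\to\Phi x_{ik}$$
are associative, with units $\langle e_i\rangle u_a$. The unit laws give
$$r_{ijj}=1,\qquad l_{iij}=1.$$
Restricting the associative law to the three summands of $\Phi x_{ij}\odot\Phi x_{jk}\odot\Phi x_{km}$ gives
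$$r_{ikm}r_{ijk}=r_{ijm},\qquad r_{ikm}l_{ijk}=l_{ijm}r_{jkm},\qquad l_{ikm}=l_{ijm}l_{jkm}.$$

Let $\mathcal P_x$ be the category whose objects are the ports of $x$, with exactly one arrow from any object to any other. These five equations say that $(i,j)\mapsto\langle x_{ij}\rangle$ is a functor $\mathcal P_x\times\mathcal P_x\to X'$, with $l$ acting in the first variable and $r$ in the second.

The domain of this functor is equivalent to the terminal category. Hence there are an object $Gx$ and isomorphisms $\gamma_{x_{ij}}\colon\langle x_{ij}\rangle\to Gx$ such that
$$\gamma r=\gamma,\qquad\gamma l=\gamma.\tag{2}$$

**Step 2: $G$ is a functor.** For $h\colon x\to y$ we have $\nabla(h_{ij}\odot h_{jk})=h_{ik}\nabla$. By naturality of $p$ and $q$, the maps $\langle h_{ij}\rangle$ commute with $r$ and $l$. So $Gh:=\gamma\langle h_{ij}\rangle\gamma^{-1}$ is independent of $i$ and $j$. It clearly preserves composition and identities.

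**Step 3: $\gamma$ is natural in all cells.** We claim that every cell $\theta\colon M\to N$ satisfies
$$\gamma_N\langle\theta\rangle=G|\theta|\,\gamma_M.\tag{3}$$
This holds for the cells $h_{ij}$ by definition. Every cell is one of these followed by two cells that each have identity apex map and one identity side. By symmetry it suffices to treat $\kappa\colon x_{ij'}\to x_{ij}$ with identity apex map and sides $(1,g)$, where $j'=j\circ Lg$.

Let $\kappa'\colon x_{j'j}\to x_{jj}$ have identity apex map and sides $(g,1)$. Then $\nabla(\kappa\odot\kappa')=\nabla$, so
$$r_{ij'j}=\langle\nabla\rangle\langle\kappa\odot\kappa'\rangle p=\langle\nabla\rangle p\,\langle\kappa\rangle=r_{ijj}\langle\kappa\rangle=\langle\kappa\rangle.$$
Now (2) gives (3).

**Step 4: $\gamma$ respects the legs.** Put $\alpha_a=\gamma_{U_a}u_a\colon L'Ha\to GLa$. This is natural by (3). Let $s_{ij}$ be the left leg of $\Phi x_{ij}$. The unit and multiplication cells of Step 1 are globular, so $s_{ii}=\langle e_i\rangle u_a$ and $s_{ij}=r_{iij}s_{ii}$. By (2) and (3),
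$$\gamma s_{ij}=\gamma\langle e_i\rangle u_a=Gi\circ\alpha_a.$$
The right leg is symmetric. Thus $\gamma_M$ is a globular isomorphism $\Phi M\to\mathrm{Csp}(H,G,\alpha)M$.

**Step 5: $\gamma$ respects the comparisons.** For units, this is the definition of $\alpha$. For composition, write $M\odot N=z_{ik}$, and let $j$ be the port of $z$ given by the shared foot. The composite
$$M\odot N\xrightarrow{\ \iota_1\odot\iota_2\ }z_{ij}\odot z_{jk}\xrightarrow{\ \nabla\ }z_{ik}$$
is the identity. Naturality of $p$ and $q$ therefore gives $p=r_{ijk}\langle\iota_1\rangle$ and $q=l_{ijk}\langle\iota_2\rangle$. By (2) and (3),
$$\gamma_{M\odot N}\,p=G\iota_1\,\gamma_M,\qquad\gamma_{M\odot N}\,q=G\iota_2\,\gamma_N.$$
Hence $\gamma\colon\Phi\cong\mathrm{Csp}(H,G,\alpha)$. Being pseudo is invariant under isomorphism, so the last assertion of the theorem follows too. ∎

## 3. Monoidal structures

**Proof of Theorem A.** Let $\mathbf{Adm}$ be the 2-category of admissible functors, strong morphisms and 2-cells. It has finite products, computed componentwise, and $\mathrm{Csp}\colon\mathbf{Adm}\to\mathbf{Dbl}$ preserves them. By Theorem B, the functors
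$$\mathbf{Adm}(L^n,L)\to\mathbf{Dbl}(\mathrm{Csp}(L)^n,\mathrm{Csp}(L))\qquad(n\ge0)$$
are equivalences.

Given a pseudomonoid structure on $\mathrm{Csp}(L)$, lift its multiplication and unit up to isomorphism. Transport the associator, unitors and any braiding along these isomorphisms. They lift uniquely by full faithfulness, and their axioms lift by faithfulness. Isomorphisms of structures lift uniquely in the same way. So (braided, symmetric) pseudomonoid structures on $L$ and on $\mathrm{Csp}(L)$ correspond.

It remains to unpack a pseudomonoid structure on $L$.

* A strong morphism $L\times L\to L$ consists of tensor products on $A$ and $X$ and a natural isomorphism $L(a\otimes b)\cong La\otimes Lb$, subject to (I).
* A strong morphism $1\to L$ consists of objects $I_A,I_X$ and an isomorphism $LI_A\cong I_X$.
* The associator, unitors and braiding are pairs of such constraints, one on $A$ and one on $X$. The condition that these pairs be 2-cells is exactly the list of axioms making $L$ a strong (braided) monoidal functor.

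The pseudomonoid axioms are checked in $A$ and $X$ separately. ∎

As in [BC], each symmetric structure yields a symmetric monoidal bicategory by Shulman's theorem [S], and hence a symmetric monoidal category. The classification itself concerns the double category.

A monoidal category is *cocartesian* if its unit is initial and the resulting maps $x\to x\otimes y\leftarrow y$ form a coproduct. Its constraints, any braiding, and the constraints of any strong monoidal functor between two such categories commute with these maps. They are therefore the canonical ones.

**Lemma 3.1.** *In the situation of Theorem A, given ports $La\to x$ and $Lb\to y$, the object $x\otimes y$ is the pushout of*
$$x\otimes Lb\leftarrow La\otimes Lb\to La\otimes y.$$
*In particular, if $I_X$ is initial, then $(X,\otimes)$ is cocartesian.*

*Proof.* Apply (I) to the trivial pushouts of $x\leftarrow La\xrightarrow{1}La$ and $Lb\xleftarrow{1}Lb\to y$. For the last claim take $a=b=I_A$. ∎

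This shows that Patterson's hypothesis on $L$ is necessary for his conclusion. Suppose $L$ is admissible and $\mathrm{Csp}(L)$ is a cocartesian double category. Then $U_0$ has a cell to every $x_{ij}$, which forces any two maps $L0\to x$ to be equal. So $L0$ is initial. By Theorem A and Lemma 3.1, $L$ preserves finite coproducts.

**Corollary 3.2 (uniqueness).** *Let $L$ be admissible. Suppose that $A$ has finite coproducts, that $L$ preserves them and reflects isomorphisms, and that each object of $X$ has at most one map to the initial object. Then every monoidal structure on $\mathrm{Csp}(L)$ is isomorphic to the coproduct structure, which has exactly one braiding.*

*Proof.* Write $0=L0$ and $I=I_X$. By Lemma 3.1, $I\cong I\otimes I$ is the pushout of
$$0\cong I\otimes0\leftarrow0\otimes0\to0\otimes I\cong0.$$
The two maps to $0$ agree, so this span has exactly one cocone with any given vertex. Hence $I$ is initial and $(X,\otimes)$ is cocartesian.

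Now $L$ inverts $0\to I_A$, so $I_A$ is initial. It also inverts the canonical maps $a+b\to a\otimes b$, so $(A,\otimes)$ is cocartesian. All the data in Theorem A are therefore the canonical ones. ∎

This applies to the graphs, circuits and Petri nets (with or without rates) of [BC], whose initial objects are strict. It also applies to their commutative monoidal categories, whose initial object is terminal.

The last hypothesis cannot be dropped. For the identity functor on commutative rings, both $\otimes_{\mathbb Z}$ and $\times$ satisfy (I).

## 4. Open dynamical systems are structured cospans

Let $A$ have finite colimits and let $F\colon A\to\mathbf{Ab}$ be a functor. Write $f_*=Ff$. Regard each $F(m)$ as a discrete category, and make $F$ symmetric lax monoidal by
$$(v,w)\mapsto v\oplus w:=\iota_{1*}v+\iota_{2*}w\in F(m+n).$$
A loose arrow of $F\mathrm{Csp}$ is a cospan $a\to m\leftarrow b$ with an element $v\in F(m)$. A cell is a map of cospans whose apex map $h$ satisfies $h_*v=v'$. Composition pushes the decorations forward to the pushout and adds them.

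Open dynamical systems [BP, BCV, B] are the case where $A=\mathbf{FinSet}$ and $F(S)$ is the group of algebraic, or of smooth, vector fields on $\mathbb R^S$.

**Theorem 4.1.** *There are a symmetric monoidal category $X$ with all pushouts and a symmetric monoidal functor $L\colon(A,+)\to X$ satisfying (I) such that $\mathrm{Csp}(L)\simeq F\mathrm{Csp}$ as symmetric monoidal double categories.*

*Proof.* Let $X$ have the objects of $A$. A morphism $m\to n$ is a pair $(f,v)$ with $f\colon m\to n$ in $A$ and $v\in F(n)$. Put
$$(g,w)(f,v)=(gf,\,w+g_*v),\qquad Lf=(f,0),\qquad(f,v)\otimes(f',v')=(f+f',\,v\oplus v').$$
The images under $L$ of the constraints of $(A,+)$ make $X$ symmetric monoidal and $L$ strict symmetric monoidal.

A cocone with vertex $z$ under the image of a span in $A$ is a cocone in $A$ together with one element of $F(z)$. Thus $L$ preserves pushouts. Since $(f,v)=(1,v)\circ Lf$ and $(1,v)$ is invertible, every span in $X$ is isomorphic to the image of a span in $A$. So $X$ has all pushouts, and (I) follows from the corresponding fact for $+$ in $A$. Explicitly, the pushout of $(f,v)$ and $(g,w)$ has coprojections
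$$(\iota_1,-\iota_{1*}v),\qquad(\iota_2,-\iota_{2*}w).\tag{4}$$

Define $K\colon\mathrm{Csp}(L)\to F\mathrm{Csp}$ to be the identity on $A$. It sends the cospan with legs $(i,v),(o,w)$ to the cospan $(i,o)$ decorated by $v-w$, and it sends an apex map $(h,u)$ to $h$.

A map $h$ of underlying cospans lifts to a cell $(h,u)$ precisely when
$$u+h_*v=v',\qquad u+h_*w=w'.$$
These equations have exactly one solution if $h_*(v-w)=v'-w'$, and none otherwise. So $K$ is bijective on cells with given boundary. It is also surjective on loose arrows.

By (4), composing cospans with legs $(i,v),(o,w)$ and $(i',v'),(o',w')$ gives the legs
$$(\iota_1i,\ \iota_{1*}(v-w)),\qquad(\iota_2o',\ \iota_{2*}(w'-v')).$$
The resulting decoration is $\iota_{1*}(v-w)+\iota_{2*}(v'-w')$, so $K$ preserves composition. It plainly preserves identities and tensor products. It preserves all constraints, because a cell of $F\mathrm{Csp}$ is determined by its boundary and its underlying maps in $A$. Thus $K$ is a symmetric monoidal equivalence. ∎

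If $F\neq0$, no functor satisfying the classical hypotheses can do this, by Corollary 6.2(2) below. So the extra generality of Theorem A is needed here.

## 5. Monoidal categories of cospans

For an admissible functor $e\colon1\to Z$, the double category $\mathrm{Csp}(e)$ is just a monoidal category. We denote it by $\mathrm{End}(e)$. Its objects are the cospans $e\to z\leftarrow e$.

**Proposition 5.1.** *A monoidal category $V$ is monoidally equivalent to some $\mathrm{End}(e)$ if and only if it has enough exact categories.*

*Proof.* In $\mathrm{End}(e)$, the ports of any $z$ are the objects of an enriched category with hom-objects $z_{ik}$ and composition $\nabla$. For this category $E[M]=Z(|M|,z)$, so it is exact by the universal property of pushouts. This proves necessity.

For the converse we may assume that $V$ is strict. Let $Z$ be the category of exact $V$-categories and $V$-functors.

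*Claim. For $E,E'\in Z$ and $i,k\in E$, the map $Z(E,E')\to E'[E_{ik}]$, $T\mapsto(Ti,Tk,T_{ik})$, is a bijection.*

Fix $\varphi\colon E_{ik}\to E'_{i'k'}$. For any list $j_1,\dots,j_n$ of objects of $E$, consider
$$\varphi\mu\colon E_{ij_1}\otimes E_{j_1j_2}\otimes\dots\otimes E_{j_nk}\to E'_{i'k'}.$$
By exactness of $E'$, it factors uniquely as $\mu(\varphi_0\otimes\dots\otimes\varphi_n)$, through intermediate objects $j_1',\dots,j_n'$.

Suppose we insert an object $j$ between neighbours $u$ and $v$ of $i,j_1,\dots,j_n,k$. By uniqueness, the new factorization is obtained by precomposing the component on $E_{uv}$ with $\mu\colon E_{uj}\otimes E_{jv}\to E_{uv}$ and factoring the result. All other objects and components are unchanged.

Hence $j'_r$ depends only on $j_r$; call it $Tj_r$. Likewise, for $0<r<n$, the component $\varphi_r$ depends only on $(j_r,j_{r+1})$; call it $T_{j_rj_{r+1}}$. The insertion rule says that $T$ preserves composition. The first bijection in (1) shows that it preserves identities.

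For the list $(j_1,j_2)=(i,k)$, that bijection also gives $Ti=i'$, $Tk=k'$, $\varphi_0\eta=\eta$ and $\varphi_2\eta=\eta$. Precomposing the factorization with $\eta\otimes1\otimes\eta$ then gives $T_{ik}=\varphi$. Finally, any $V$-functor mapping to $(i',k',\varphi)$ supplies all these factorizations, so it equals $T$. This proves the claim.

By the claim and the hypothesis, each functor $E\mapsto E[M]$ on $Z$ is representable, say by $QM$. Put $e=QI$, so that $Z(e,E)\cong\operatorname{Ob}E$. Cospans $e\to E\leftarrow e$ are thus triples $(E,i,k)$. The two projections $E[M]\to\operatorname{Ob}E$ make $QM$ such a cospan, and maps of cospans $QM\to(E,i,k)$ correspond to maps $M\to E_{ik}$.

So $Q$ is left adjoint to $(E,i,k)\mapsto E_{ik}$. This right adjoint is fully faithful by the claim and essentially surjective by hypothesis. Hence $Q$ is an equivalence from $V$ to the category of these cospans.

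The second bijection in (1) says that $Q(M\otimes N)$ is the pushout $QM+_eQN$. Up to isomorphism every span with vertex $e$ arises in this way, and exact categories are nonempty, so $e$ is admissible. By the Yoneda lemma, the associativity and unit laws of $V$-categories say that the isomorphisms $QM\odot QN\cong Q(M\otimes N)$ make $Q$ strong monoidal. ∎

## 6. Structured versus decorated cospans

We recall the following from [MV] and [BCV, §2]. If $A$ has finite colimits, three kinds of data are 2-equivalent:

* lax monoidal pseudofunctors $F\colon(A,+)\to(\mathbf{Cat},\times)$;
* pseudofunctors from $A$ to the 2-category $\mathbf{MonCat}$ of monoidal categories and strong monoidal functors;
* *monoidal opfibrations* $P\colon(Y,\otimes)\to(A,+)$, meaning strict monoidal opfibrations for which $\otimes$ preserves cocartesian arrows.

The same holds in the symmetric case. Here $Y=\int F$, and $(m,s)\otimes(n,t)=(m+n,\ \iota_{1!}s\otimes\iota_{2!}t)$.

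In these terms, a loose arrow of $F\mathrm{Csp}$ is an object $y\in Y$ with a cospan $a\to Py\leftarrow b$. A cell is an arrow of $Y$ with compatible maps of feet. Composites and identities are the targets of the cocartesian lifts of
$$Py+Py'\to Py+_bPy'\ \text{ at }y\otimes y',\qquad0\to a\ \text{ at }I.$$
Loose composition of cells, associators and unitors are induced from those of $Y$ and $\mathrm{Csp}(A)$ through these lifts. Let $\Pi\colon F\mathrm{Csp}\to\mathrm{Csp}(A)$ be the forgetful double functor.

Given $R$ as in Theorem C(1), replace $X$ by the equivalent category of triples $(x,m,Rx\cong m)$. Then $R$ is an isofibration and $RL=1$. We may also take the chosen $L$-pushouts to lie over the chosen pushouts of $A$, and take $m+n=m+_0n$. We make these normalizations below.

**Proposition 6.1.** *Given such an $R$, let $Y=\mathrm{Csp}(L)(0,0)$ with tensor product $\odot$, and let $P=R|{-}|$. Then $P$ is a monoidal opfibration, and its decorated cospan double category is isomorphic to $\mathrm{Csp}(L)$.*

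*Proof.* An arrow $x\to x'$ is $R$-cocartesian exactly when, for every $z$,
$$X(x',z)\cong X(x,z)\times_{A(Rx,Rz)}A(Rx',Rz).$$
Thus (D2) says that each $L0\to La$ is cocartesian. By cancellation, every $Lf$ is cocartesian. Since pullbacks commute with pullbacks, (D1) gives:

> $(*)$ A componentwise cocartesian map between spans with vertices in the image of $L$ induces a cocartesian map between their pushouts.

By admissibility and (D2), every $x$ has a port $LRx\to x$ over $1_{Rx}$. For $f\colon Rx\to n$, the map $x\to x+_{LRx}Ln$ is cocartesian by $(*)$, and it lies over $f$ up to isomorphism. So $R$ is an opfibration. (Building lifts from pushouts is an idea of Cicala and Vasilakopoulou; see [BCV].)

The apex functor $Y\to X$ is a discrete opfibration. Hence $P$ is an opfibration, whose cocartesian arrows are those with cocartesian apex map. It is strict monoidal by our choice of pushouts, and $\odot$ preserves cocartesian arrows by $(*)$.

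Send $x_{ij}$ to the cospan $(Ri,Rj)$ decorated by $x_{i\circ L!,\,j\circ L!}\in Y$. By (D2) this is a bijection on loose arrows. It is a bijection on cells because, again by (D2), an equation $hi=k\circ Lf$ holds exactly when it holds both after applying $R$ and after precomposing with $L!$.

The canonical map $x+_{L0}y\to x+_{Lb}y$ is cocartesian by $(*)$, and $L0\to La$ is cocartesian. We may therefore use these maps as the lifts defining composites and identities of decorated cospans. They are natural in cells and commute with associators and unitors, as one sees on coprojections. So the bijections form an isomorphism of double categories. ∎

### Proof of Theorem C(1)

Sufficiency is Proposition 6.1. Conversely, let $\Psi\colon\mathrm{Csp}(L)\to F\mathrm{Csp}$ be an equivalence, with $F$ defined on $A'$. Then $\Psi_0\colon A\to A'$ is an equivalence, so $A$ has finite colimits. By Theorem B,
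$$\Pi\Psi\cong\mathrm{Csp}(\Psi_0,R',\alpha)\tag{5}$$
for a strong morphism $(\Psi_0,R',\alpha)$. Put $R=\Psi_0^{-1}R'$. Then $RL\cong1$ and (D1) holds.

For (D2) we use cartesian cells, that is, cells exhibiting their source as a restriction of their target. In structured and decorated cospans, these are the cells whose apex map, in $X$ or $Y$ respectively, is invertible.

For a loose arrow $N$ from $0$ to $0$, consider the cartesian cells $N\to M$ with sides $0\to a$ and $1_0$. Let $\mathcal E_a(N)$ be the set of these, up to globular isomorphism of $M$ under $N$. Each class has exactly one representative with identity apex map. Therefore:

* in $\mathrm{Csp}(L)$, we have $\mathcal E_a(x_{jk})=\{i\colon La\to x\mid i\circ L!=j\}$;
* in $F\mathrm{Csp}$, we have $\mathcal E_{a'}(y)=A'(a',Py)$;
* in $\mathrm{Csp}(A')$, we have $\mathcal E_{a'}(m)=A'(a',m)$.

Thus $\Pi$ induces bijections on these sets, and so does the equivalence $\Psi$. By (5), for each $j\colon L0\to x$, the map $i\mapsto Ri$ is a bijection from $\{i\mid i\circ L!=j\}$ to $A(RLa,Rx)$. This is (D2). ∎

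### Proof of Theorem C(2)

*Necessity.* Take $\Psi$ and $R$ as above, and identify $A'$ with $A$. Let $X_m$ be the fibre of $R$ over $m$. By (D2), each of its objects receives a map from $Lm$ within $X_m$. By (D1), $X_m$ has pushouts of spans with vertex $Lm$, computed as in $X$. So $Lm\colon1\to X_m$ is admissible.

The monoidal category $F(m)$ is equivalent to the full monoidal subcategory of $F\mathrm{Csp}(m,m)$ on those $M$ with $\Pi M\cong U_m$. By (5), these correspond to the cospans $x_{ij}$ for which $Ri$ and $Rj$ are equal and invertible. Hence there is a monoidal equivalence
$$F(m)\simeq\mathrm{End}(Lm\colon1\to X_m).\tag{6}$$
Now apply Proposition 5.1.

*Sufficiency.* By Theorem B and Proposition 5.1, $\mathrm{End}$ is a biequivalence from the full sub-2-category of $\mathbf{Adm}$ on functors with domain $1$ to the full sub-2-category of $\mathbf{MonCat}$ on monoidal categories with enough exact categories. So $F\colon A\to\mathbf{MonCat}$ is pseudonaturally equivalent to $m\mapsto\mathrm{End}(e_m)$, for some pseudofunctor $m\mapsto(e_m\colon1\to Z_m)$ from $A$ to $\mathbf{Adm}$.

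Let $R\colon X=\int Z\to A$ be the Grothendieck construction. The isomorphisms $f_!e_m\cong e_n$ make $Lm=(m,e_m)$ a section of $R$ that sends all arrows to cocartesian arrows. So (D2) holds, and every object of $X$ has a port.

Given a span $x\leftarrow La\to y$, put $p=Rx+_aRy$ and push the span forward to $Z_p$. Its vertex becomes isomorphic to $e_p$. It therefore has a pushout $w$ in $Z_p$, which every functor $g_!$ preserves. A cocone on the original span with vertex $(q,z)$ consists of a map $g\colon p\to q$ and a cocone in $Z_q$ from $g_!$ of the new span to $z$. Hence $(p,w)$ is a pushout in $X$. Thus $L$ is admissible and (D1) holds.

Maps $L0\to(m,z)$ correspond to maps $e_m\to z$ in $Z_m$, so the category $Y$ of Proposition 6.1 is $\int_m\mathrm{End}(e_m)$. By our formula for pushouts, its tensor product is
$$(m,s)\odot(n,t)=(m+n,\ \iota_{1!}s\odot\iota_{2!}t),$$
with the canonical comparisons of pushouts as constraints. This is the monoidal opfibration associated with $m\mapsto\mathrm{End}(e_m)$. Proposition 6.1 now gives $\mathrm{Csp}(L)\simeq F\mathrm{Csp}$.

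*Pushouts.* We have $\int F=F\mathrm{Csp}(0,0)\simeq\mathrm{Csp}(L)(0,0)=Y$. Every span in $X$ lifts to $Y$, by choosing a map from $L0$ to its vertex. For a span in $Y$, cocones on its image in $X$ lift uniquely, as do maps between such cocones. So the span has a pushout exactly when its image does. ∎

### Explicit forms of the criteria

**Corollary 6.2.**

1. *Let $L$ satisfy the classical hypotheses. Then $\mathrm{Csp}(L)$ is equivalent to some $F\mathrm{Csp}$ if and only if $L$ is fully faithful and has a right adjoint preserving $L$-pushouts. One can then take $F$ symmetric.*
2. *$F\mathrm{Csp}$ is equivalent to $\mathrm{Csp}(L)$ for some $L$ satisfying the classical hypotheses if and only if every monoidal category $F(m)$ is cocartesian and $\int F$ has pushouts.*
3. *If $F$ is set-valued, then $F\mathrm{Csp}$ is equivalent to $\mathrm{Csp}(L)$ for some functor $L$ into a category with pushouts if and only if every monoid $F(m)$ is a group.*

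*In (1) and (2), if $F$ is symmetric, every such equivalence can be made symmetric monoidal.*

*Proof.* (1) When $L0$ is initial, (D2) together with $RL\cong1$ says that $L\dashv R$ with invertible unit. Also $Y\cong(X,+)$ in Proposition 6.1, so $P$ is a symmetric monoidal opfibration.

(2) If $L0$ is initial, then $Lm$ is initial in $X_m$ by (D2). So $F(m)$ is cocartesian by (6), and $\int F\simeq X$ has pushouts.

Conversely, a cocartesian $F(m)$ is $\mathrm{End}(e_m)$ for $e_m$ the initial object of $Z_m=F(m)$. The construction above then makes $L0$ initial. Hence $X\simeq\int F$ has finite colimits, and $L$ preserves them because $L\dashv R$.

(3) In a category enriched in a discrete monoid, $E_{ik}E_{ki}=E_{ii}=1$, so all hom-objects are invertible. Conversely, for a group $V$, the $V$-category with object set $V$ and $E_{ik}=i^{-1}k$ is exact. Finally, $\int F$ has pushouts because it is a discrete opfibration over $A$. Apply Theorem C(2).

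For the last assertion, transport the symmetric monoidal structure of $F\mathrm{Csp}$ to $\mathrm{Csp}(L)$. By Theorem A, it comes from the coproduct on $A$ and a tensor product on $X$ with unit $L0$. By Lemma 3.1, it is the coproduct structure. ∎

**Example 6.3.** The conditions of [BCV] are not necessary, even under the classical hypotheses. Let $X$ be the category of commutative algebras over a field $k$. Let $L$ be the inclusion of the full subcategory on $k$ and the zero ring. Its right adjoint $R$ sends every nonzero algebra to $k$.

A tensor product over $k$ of nonzero algebras is nonzero, so $R$ preserves $L$-pushouts. Hence $\mathrm{Csp}(L)\simeq F\mathrm{Csp}$ for some $F$. By (6), for any such $F$ the category $F(k)$ is equivalent to the category of nonzero $k$-algebras. The span of projections $k\leftarrow k\times k\to k$ has no cocone there. So $F$ does not factor through $\mathbf{Rex}$, and $R$ does not preserve all pushouts.
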